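\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\omega_{\mathrm{vol}}}

\title[Maximal regularity by two integrations by parts]{Maximal regularity for nonlinear Poisson equations on Riemannian manifolds by two integrations by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the maximal $L^q$-regularity theorem of Goffi and Pediconi for the equation $-\Delta u+\frac1\gamma|\nabla u|^\gamma=f$, with Neumann conditions on a locally convex domain of a $d$-dimensional Riemannian manifold, in the whole range $q>\max\{d\frac{\gamma-1}{\gamma},2\}$. The proof consists of two integrations by parts and the Cauchy-Schwarz inequality in a weighted $L^2$ space. It uses no level sets, continuity argument, compactness or Sobolev inequality, and it yields a bound that is linear in $f$. The same weighted estimate also gives their gradient bound for equations with an unbounded drift.
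\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a priori estimates for the Neumann problem
\begin{equation}\label{hjn}
\begin{cases}
-\Delta u+\frac1\gamma|\nabla u|^\gamma+g(B,\nabla u)=f & \text{in } \Omega\subset M,\\
\partial_\nu u=0 & \text{on } \partial\Omega,
\end{cases}
\end{equation}
where $(M^d,g)$ is a Riemannian manifold, $\Omega$ is a relatively compact, locally convex domain, $\gamma>1$, and the data $B$, $f$ are controlled only in Lebesgue spaces. We write $\gamma'=\frac{\gamma}{\gamma-1}$ throughout.

Goffi and Pediconi \cite{GP} proved two estimates for \eqref{hjn}. The first bounds $\nabla u$ in $L^r$, for large $r$, by the $L^q$ norm of $f$ for some $q<d$. The second, which is the harder one, is a \emph{maximal regularity} estimate: when $B=0$,
\begin{equation}\label{MR}
f \text{ bounded in } L^q,\quad q>\max\big\{\tfrac{d}{\gamma'},2\big\}
\quad\Longrightarrow\quad
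\Delta u \text{ and } |\nabla u|^\gamma \text{ bounded in } L^q .
\end{equation}
We derive both from one elementary inequality.
\smallskip

Property \eqref{MR} was conjectured by P.-L.~Lions and proved on the flat torus by Cirant and Goffi \cite{CG}. The integral Bernstein method of \cite{Lions85}, in its usual form, requires large exponents. To reach the threshold $d/\gamma'$, the papers \cite{CG,GP} work on super-level sets of the gradient, obtain from the Sobolev inequality a family of superlinear inequalities indexed by the level, and conclude by a continuity argument. This scheme was extended to quasilinear operators in \cite{CGL}. In Euclidean settings there are also proofs that combine linear Calder\'on-Zygmund theory with duality, for $\gamma<2$ \cite{G24}, or with blow-up and a Liouville theorem, for $\gamma>2$ \cite{CV,Kong}.

The closest precedent for our argument is the case $d=\gamma=q=2$, without boundary. There Goffi \cite{G26}, following an idea of Lions, obtains an explicit estimate by integration by parts alone. He lists as open a quantitative estimate for general $d$, $q$ and power growth \cite[Remark 2.2]{G26}.
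\smallskip

We describe our proof when $\Ric\geq0$ and $B=0$. Let $H=\frac1\gamma|\nabla u|^\gamma$, and let $T$ be the trace of $D^2u$ on the hyperplane orthogonal to $\nabla u$. Denote by $\langle\cdot,\cdot\rangle_*$ and $\|\cdot\|_*$ the scalar product and the norm of $L^2$ with weight $|\nabla u|^a$, where $a=\gamma(q-2)$. The Bochner formula and the divergence theorem give
\[
\|T\|_*\leq\Big(1+\frac{d-2}{(d-1)a+d}\Big)\|\Delta u\|_* ,
\qquad
\langle H,T\rangle_*=\Big(1+\frac1{a+\gamma}\Big)\langle H,\Delta u\rangle_* .
\]
The first constant is smaller than the second exactly when $q>d/\gamma'$. In that case the angle between $H$ and $\Delta u$ is bounded away from zero, so these two terms cannot cancel in the equation, and $\|H\|_*\leq C\|f\|_*$. By the H\"older inequality, $\|H\|_{L^q}\leq C\|f\|_{L^q}$.

This gives Theorem \ref{main2}, which is \eqref{MR} with linear dependence on $f$. For the model Hamiltonian and this range of $q$, it provides the quantitative estimate asked for in \cite{G26}. With the Sobolev inequality added, the same computation gives Theorem \ref{main1}, the first estimate of \cite{GP}, with an explicit range of $r$.
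\smallskip

The ingredients are classical. Integrating the Bochner formula and the Hamiltonian term against powers of $|\nabla u|$ is the method of \cite{Lions85,GP}, and the sign of the boundary term goes back to \cite{Lions80}. Separating the direction of $\nabla u$ in the Hessian is familiar from Yau's gradient estimate \cite{Yau}. Weighted forms of the vector field $D^2u(\nabla u)-\Delta u\,\nabla u$, together with sharp inequalities for the Hessian, are standard in the second-order theory of the $p$-Laplacian \cite{CM,DPZZ,Sarsa}. Reaching a critical exponent by combining divergence identities is in the spirit of Gidas and Spruck \cite{GS}. What appears to be new is the comparison of the two relations above. Once both integrations by parts are written in terms of $\Delta u$ and $T$, with their exact constants, they already cover the range in \eqref{MR}.

\medskip
\noindent\textit{Plan of the paper}. Section \ref{sec2} fixes the notation and recalls the standard facts that we use. Section \ref{sec3} contains the two theorems, the weighted estimate behind them, their proofs and some remarks. The proof of maximal regularity consists of Subsections \ref{ssW} and \ref{ss2}.

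\section{Preliminaries from Geometric Analysis}\label{sec2}

\subsection{Riemannian geometry}

Let $(M^d,g)$ be a smooth Riemannian manifold with $d\geq3$, not necessarily complete. We write $D$ for the Levi-Civita connection, $\vol$ for the volume element, $D^2u(X)=D_X\nabla u$ for the Hessian and $\Delta u$ for its trace. For $u$ of class $\mathcal C^3$, the Bochner formula reads
\[
\Delta\big(\tfrac12|\nabla u|^2\big)=g(\nabla\Delta u,\nabla u)+|D^2u|^2+\Ric(\nabla u,\nabla u).
\]
Since $\nabla(\frac12|\nabla u|^2)=D^2u(\nabla u)$, it is equivalent to
\begin{equation}\label{boch}
\dv\big(D^2u(\nabla u)-\Delta u\,\nabla u\big)=|D^2u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u).
\end{equation}

\begin{definition}
As in \cite{GP}, $\mathcal O^+$ is the class of domains $\Omega\subset M$ with compact closure and smooth boundary whose second fundamental form $\mathrm{II}(X,Y)\coloneqq g(D_X\nu,Y)$ is non-negative definite. Here $\nu$ is the outward unit normal. The boundary may be empty.
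\end{definition}

Let $\Omega\in\mathcal O^+$. If a vector field $X$ is $\mathcal C^1$ in $\Omega$, continuous on $\overline\Omega$ and has bounded divergence, then $\int_\Omega\dv X\,\vol$ equals the flux of $X$ through $\partial\Omega$. This follows by applying the divergence theorem on inner parallel domains and passing to the limit.

If $u\in\mathcal C^2(\overline\Omega)$ and $\partial_\nu u=0$, then $\nabla u$ is tangent to $\partial\Omega$. Differentiating $g(\nabla u,\nu)=0$ in the direction $\nabla u$, we find
\begin{equation}\label{bdry}
g\big(D^2u(\nabla u),\nu\big)=-\mathrm{II}(\nabla u,\nabla u)\leq0\quad\text{on }\partial\Omega.
\end{equation}

\subsection{The Sobolev inequality}

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a function or a tensor field. For $\Omega\in\mathcal O^+$ there is a constant $C_{\rm Sob}(\Omega)$ such that
\begin{equation}\label{sob}
\|\varphi\|_{\frac{2d}{d-2}}\leq C_{\rm Sob}(\Omega)\big(\|\nabla\varphi\|_2+\|\varphi\|_2\big)
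\quad\text{for all }\varphi\in W^{1,2}(\Omega),
\end{equation}
see \cite[Chapter 10]{Hebey}. This inequality is needed only for Theorem \ref{main1}.

\section{Main results}\label{sec3}

Given $\kappa\geq0$ and $\rho,\sigma,\theta>0$, we consider the following conditions on the domain:
\begin{gather}
\Omega\in\mathcal O^+; \tag{D1}\label{D1}\\
\mathrm{vol}(\Omega)\leq\rho\quad\text{and}\quad\Ric\geq-\kappa g\ \text{ on }\Omega; \tag{D2}\label{D2}\\
\text{\eqref{sob} holds with } C_{\rm Sob}(\Omega)\leq\sigma; \tag{D3}\label{D3}
\end{gather}
and on the data:
\begin{gather}
\gamma>1\quad\text{and}\quad f\in\mathcal C^0(\overline\Omega); \tag{In1}\label{In1}\\
B\text{ is continuous on }\overline\Omega\quad\text{and}\quad\|B\|_s\leq\theta\ \text{ for some } s\in(d,\infty). \tag{In2}\label{In2}
\end{gather}

The first result is the gradient bound.

\begin{theorem}\label{main1}
Assume \eqref{D1}, \eqref{D2}, \eqref{D3}, \eqref{In1}, \eqref{In2}, and let $u\in\mathcal C^3(\Omega)\cap\mathcal C^2(\overline\Omega)$ solve \eqref{hjn}. For every finite $r>\bar r\coloneqq\max\{d(\gamma-1),\frac{2d}{d-2}\}$ there is $C=C(d,\gamma,\kappa,\rho,\sigma,\theta,r,s)$ such that
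\[
\|\nabla u\|_r\leq C\big(1+\|f\|_q\big),\qquad q\coloneqq\frac{dr}{d+r}.
\]
Here $2<q<d$, and $q\to d$ as $r\to\infty$.
\end{theorem}

The second is maximal regularity.

\begin{theorem}\label{main2}
Assume \eqref{D1}, \eqref{D2}, \eqref{In1} and $B=0$, and let $u\in\mathcal C^3(\Omega)\cap\mathcal C^2(\overline\Omega)$ solve \eqref{hjn}. For every finite $q>\max\{d\frac{\gamma-1}{\gamma},2\}$ there is $C=C(d,\gamma,q)$ such that
\begin{equation}\label{thesis2}
\|\Delta u\|_q+\big\||\nabla u|^\gamma\big\|_q\leq C\big(\|f\|_q+\kappa^{\gamma'/2}\rho^{1/q}\big).
\end{equation}
\end{theorem}

These statements contain Theorems 3.1 and 3.2 of \cite{GP}. The latter bounds the left-hand side of \eqref{thesis2} by a constant $C(d,\gamma,\kappa,\rho,\sigma,q,K)$, assuming \eqref{D3} and $\|f\|_q+\|\nabla u\|_1\leq K$. We need neither \eqref{D3} nor the bound on $\|\nabla u\|_1$.

\subsection{The weighted estimate}\label{ssW}

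In this subsection we assume \eqref{D1} and $\Ric\geq-\kappa g$ on $\Omega$, and $u\in\mathcal C^3(\Omega)\cap\mathcal C^2(\overline\Omega)$ is any function with $\partial_\nu u=0$. Set
\[
v\coloneqq|\nabla u|,\qquad n\coloneqq\frac{\nabla u}{v},\qquad
S\coloneqq\Delta u,\qquad A\coloneqq g\big(D^2u(n),n\big),\qquad T\coloneqq S-A,
\]
with $n\coloneqq0$ where $v=0$. On $\{v>0\}$ we have $\nabla v=D^2u(n)$. For a fixed $a>0$, put
\[
\langle\varphi,\psi\rangle_*\coloneqq\int_\Omega v^a\varphi\psi\,\vol,\qquad
\|\varphi\|_*\coloneqq\langle\varphi,\varphi\rangle_*^{1/2}.
\]
All the functions that we integrate are bounded.

\begin{lemma}\label{lem}
For all $a,b>0$,
\begin{gather}
\int_\Omega v^b\big((b+1)S-bT\big)\,\vol=0, \label{ibp1}\\
\int_\Omega v^a\big(|D^2u|^2+aA^2-S^2-aAS\big)\,\vol\leq\kappa\|v\|_*^2. \label{ibp2}
\end{gather}
\end{lemma}

\begin{proof}
The map $p\mapsto|p|^bp$ is $\mathcal C^1$ on $\mathbb R^d$, with zero differential at the origin. Hence the field $v^b\nabla u$ is $\mathcal C^1$, and it vanishes on $\{v=0\}$ together with its covariant derivative. Its flux through $\partial\Omega$ is zero, and
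\[
\dv(v^b\nabla u)=v^b(S+bA)=v^b\big((b+1)S-bT\big).
\]
This proves \eqref{ibp1}.

Next, let
\[
X\coloneqq v^a\big(D^2u(\nabla u)-S\nabla u\big)=(D^2u-S\,\mathrm{Id})(v^a\nabla u).
\]
By the previous observation, $X$ is $\mathcal C^1$ in $\Omega$ and continuous on $\overline\Omega$, and $\dv X=0$ on $\{v=0\}$. On $\{v>0\}$ we use \eqref{boch} and $\nabla v^a=av^{a-1}D^2u(n)$. Thus, in all of $\Omega$,
\[
\dv X=v^a\big(|D^2u|^2-S^2+\Ric(\nabla u,\nabla u)+a|D^2u(n)|^2-aAS\big),
\]
which is a bounded function. By \eqref{bdry} and the Neumann condition, $g(X,\nu)\leq0$ on $\partial\Omega$, so $\int_\Omega\dv X\,\vol\leq0$. Since $|D^2u(n)|^2\geq A^2$ and $\Ric(\nabla u,\nabla u)\geq-\kappa v^2$, we obtain \eqref{ibp2}.
\end{proof}

Both theorems rest on the following consequence.

\begin{prop}\label{key}
Let $\gamma>1$ and $a>0$ satisfy
\begin{equation}\label{cond}
a+2\gamma>d(\gamma-1),
\end{equation}
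and set $H\coloneqq\frac1\gamma v^\gamma$ and $F\coloneqq-\Delta u+H$. Then there is $C_0=C_0(d,\gamma,a)$ such that
\begin{equation}\label{keyest}
\|H\|_*\leq C_0\big(\|F\|_*+\sqrt\kappa\,\|v\|_*\big).
\end{equation}
\end{prop}

\begin{proof}
Define
\[
\Lambda\coloneqq\frac{a+2}{a+\frac d{d-1}}=1+\frac{d-2}{(d-1)a+d},\qquad
\mu\coloneqq1+\frac1{a+\gamma}.
\]
By \eqref{cond},
\begin{equation}\label{gap}
\mu-\Lambda=\frac{a+2\gamma-d(\gamma-1)}{(a+\gamma)\big((d-1)a+d\big)}>0.
\end{equation}

At a point where $v>0$, complete $n$ to an orthonormal basis. One diagonal entry of $D^2u$ is $A$, and the other $d-1$ have sum $T$. Therefore $|D^2u|^2\geq A^2+\frac{T^2}{d-1}$. Substituting $A=S-T$, we get
\[
|D^2u|^2+aA^2-S^2-aAS\geq\Big(a+\frac d{d-1}\Big)T^2-(a+2)ST.
\]
We insert this in \eqref{ibp2} and divide by $a+\frac d{d-1}>1$. This gives $\|T\|_*^2\leq\Lambda\|S\|_*\|T\|_*+\kappa\|v\|_*^2$, and hence
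\begin{equation}\label{one}
\|T\|_*\leq\Lambda\|S\|_*+\sqrt\kappa\,\|v\|_*.
\end{equation}
On the other hand, \eqref{ibp1} with $b=a+\gamma$ reads
\begin{equation}\label{two}
\mu\langle H,S\rangle_*=\langle H,T\rangle_*.
\end{equation}
Since $S=H-F$, relations \eqref{two}, \eqref{one} and the Cauchy-Schwarz inequality yield
\[
\mu\|H\|_*\big(\|H\|_*-\|F\|_*\big)\leq\langle H,T\rangle_*
\leq\|H\|_*\big(\Lambda\|H\|_*+\Lambda\|F\|_*+\sqrt\kappa\,\|v\|_*\big).
\]
We may assume $\|H\|_*>0$. Then $(\mu-\Lambda)\|H\|_*\leq(\mu+\Lambda)\|F\|_*+\sqrt\kappa\,\|v\|_*$, and by \eqref{gap} we can take $C_0=\frac{\mu+\Lambda}{\mu-\Lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{ss1}

Choose $a$ so that $a+2=\frac{d-2}{d}\,r$. The inequality $r>\frac{2d}{d-2}$ gives $a>0$, and $r>d(\gamma-1)$ gives \eqref{cond}. So Proposition \ref{key} applies, with $F=f-g(B,\nabla u)$. It remains to use the Sobolev and H\"older inequalities, much as in \cite{Lions85,GP}. The constants $C_i$ in this subsection depend only on the quantities listed in the statement.

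From \eqref{ibp2} and $AS\leq A^2+\frac14S^2$ we get
\[
\int_\Omega v^a|D^2u|^2\,\vol\leq\big(1+\tfrac a4\big)\|S\|_*^2+\kappa\|v\|_*^2.
\]
Together with $S=H-F$ and \eqref{keyest}, this gives
\[
\int_\Omega v^a\big(|D^2u|^2+v^{2\gamma}\big)\,\vol\leq C_1\big(\|F\|_*^2+\|v\|_*^2\big).
\]
The function $\varphi=v^{1+a/2}$ is in $\mathcal C^1(\overline\Omega)$ and satisfies
\[
|\nabla\varphi|\leq\big(1+\tfrac a2\big)v^{a/2}|D^2u|,\qquad
\|\varphi\|_2=\|v\|_*,\qquad
\|\varphi\|_{\frac{2d}{d-2}}^2=\|v\|_r^{a+2}.
\]
Hence \eqref{D3} implies
\begin{equation}\label{almost}
\|v\|_r^{a+2}+\int_\Omega v^{a+2\gamma}\,\vol\leq C_2\int_\Omega\big(f^2v^a+(1+|B|^2)v^{a+2}\big)\,\vol.
\end{equation}

Note that $\frac2q+\frac ar=\frac2d+\frac{a+2}r=1$, and that $\int_{\{|B|>L\}}|B|^d\,\vol\leq\theta^sL^{d-s}$ for every $L>0$. By the H\"older inequality,
\begin{gather*}
\int_\Omega f^2v^a\,\vol\leq\|f\|_q^2\,\|v\|_r^a,\\
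\int_\Omega|B|^2v^{a+2}\,\vol\leq L^2\int_\Omega v^{a+2}\,\vol+\big(\theta^sL^{d-s}\big)^{2/d}\|v\|_r^{a+2}.
\end{gather*}
Since $s>d$, we can fix $L$ so that $C_2(\theta^sL^{d-s})^{2/d}=\frac12$. Since $\gamma>1$, the Young inequality gives $C_2(1+L^2)v^{a+2}\leq v^{a+2\gamma}+C_3$. Therefore \eqref{almost} reduces to
\[
\tfrac12\|v\|_r^{a+2}\leq C_2\|f\|_q^2\,\|v\|_r^a+C_3\rho.
\]
Thus either $\|v\|_r\leq1$ or $\|v\|_r^2\leq2C_2\|f\|_q^2+2C_3\rho$. \qed

\subsection{Proof of Theorem \ref{main2}}\label{ss2}

Choose $a=\gamma(q-2)>0$. Then $a+2\gamma=\gamma q>d(\gamma-1)$, so Proposition \ref{key} applies, with $F=f$. We may assume $H\not\equiv0$, since otherwise $u$ is constant. Let $N\coloneqq\|\gamma H\|_q^{(q-2)/2}$. As $v^a=(\gamma H)^{q-2}$, a direct computation and the H\"older inequality give, respectively,
\[
\|H\|_*=N\|H\|_q,\qquad\|\varphi\|_*\leq N\|\varphi\|_q\quad\text{for all }\varphi\in L^q(\Omega).
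\]
Dividing \eqref{keyest} by $N$, we obtain
\[
\|H\|_q\leq C_0\|f\|_q+C_0\sqrt\kappa\,\|v\|_q.
\]
By the Young inequality, $C_0\sqrt\kappa\,v\leq\frac12H+C'\kappa^{\gamma'/2}$ with $C'=C'(d,\gamma,q)$. Hence
\[
\|H\|_q\leq2C_0\|f\|_q+2C'\kappa^{\gamma'/2}\rho^{1/q},
\]
and \eqref{thesis2} follows because $\Delta u=H-f$. \qed

\subsection{Final remarks}

\begin{rem}[Non-negative Ricci curvature]\label{remflat}
Let $\kappa=0$ and $\tau\coloneqq\Lambda/\mu<1$. Then \eqref{one} and \eqref{two} give $\langle H,S\rangle_*\leq\tau\|H\|_*\|S\|_*$. For every $\varepsilon>0$ it follows that $\|H-\varepsilon S\|_*^2\geq(1-\tau^2)\|H\|_*^2$. Arguing as in Subsection \ref{ss2}, we find
\[
\big\|\tfrac1\gamma|\nabla u|^\gamma\big\|_q\leq\frac1{\sqrt{1-\tau^2}}\,\big\|-\varepsilon\Delta u+\tfrac1\gamma|\nabla u|^\gamma\big\|_q .
\]
The constant depends neither on the viscosity $\varepsilon$ nor on $\Omega$. This covers smooth bounded convex Euclidean domains and the flat torus. On the torus, the classical Calder\'on-Zygmund inequality $\|D^2u\|_q\leq C(d,q)\|\Delta u\|_q$ then gives a linear bound for the full Hessian.
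\end{rem}

\begin{rem}[The cases $d=2$ and $q=2$]
Subsections \ref{ssW} and \ref{ss2} are valid without change for $d=2$. If $d/\gamma'<2$, the constant in \eqref{thesis2} stays bounded as $q\downarrow2$, so the estimate also holds for $q=2$. When $\kappa=0$, the inequality $\langle H,S\rangle_*\leq\tau\|H\|_*\|S\|_*$ also gives
\[
\|S\|_*^2+\|H\|_*^2\leq(1-\tau)^{-1}\|F\|_*^2 .
\]
For $d=\gamma=2$ we have $(1-\tau)^{-1}\to3$ as $a\downarrow0$, which is the constant in \cite[Theorem 2.1]{G26}.
\end{rem}

\begin{rem}[The threshold]
Let $\gamma>\frac d{d-1}$. For a suitable $c>0$, the radially increasing function on $\mathbb R^d\setminus\{0\}$ with $v=c|x|^{-1/(\gamma-1)}$ solves $\Delta u=H$. It gives equality in both pointwise inequalities for the Hessian that lead to \eqref{one}, and it satisfies
\[
\frac TS=1+\frac1{(d-1)(\gamma-1)-1}.
\]
This is the common value of $\Lambda$ and $\mu$ when $a+2\gamma=d(\gamma-1)$, which explains why the argument loses nothing in the exponent. Maximal regularity fails in general for $q\leq d/\gamma'$, see \cite[Remark 1]{CG} and \cite[Proposition 2.1]{Kong}.
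\end{rem}

\begin{rem}[Other Hamiltonians]
Since \eqref{thesis2} is linear in $f$, it is stable under perturbation. Suppose that $-\Delta u+\mathcal H(x,\nabla u)=f$, with $\mathcal H$ continuous and
\[
\big|\mathcal H(x,p)-\tfrac1\gamma|p|^\gamma\big|\leq\eta|p|^\gamma+c .
\]
If $\eta\leq\frac1{2C}$, where $C$ is the constant in \eqref{thesis2}, we can move the difference to the right-hand side and absorb it. Then \eqref{thesis2} holds with $2C$ in place of $C$ and $\|f\|_q+c\rho^{1/q}$ in place of $\|f\|_q$. The identity \eqref{two} does use the form of the leading term. We make no claim about the more general Hamiltonians of \cite{CGL}, or about exponents $q<2$.
\end{rem}

\end{document}
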